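\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ch}{ch}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
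\newcommand{\PP}{\mathbb P}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\title[Base point freeness without bigness]{Base point freeness without bigness for threefolds over $\overline{\mathbb F}_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $(X,B)$ be a projective log canonical threefold pair over $\Fp$, $p>42$. We show that a nef divisor $L$ with $L-(K_X+B)$ nef is semiample, except possibly when $X$ has Kodaira dimension zero and $L$ has no effective multiple. In particular, $-(K_X+B)$ is semiample whenever it is nef.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Nef divisors over $\Fp$ are semiample far more often than over other fields, although Totaro \cite{Tot09} showed that they are not always so. This raises the question of whether the base point free theorem needs its bigness assumption over $\Fp$.

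\smallskip
\noindent\textbf{Base point free problem.}
\emph{Let $(X,B)$ be a projective lc pair over $\Fp$, and let $L$ be a nef divisor such that $L-(K_X+B)$ is nef. Is $L$ semiample? In particular, is $-(K_X+B)$ semiample whenever it is nef?}

\smallskip
Over every other algebraically closed field, the blow-up of nine suitable points of $\PP^2$ is a counterexample. For surfaces over $\Fp$ the answer is positive, by Martinelli, Nakamura and Witaszek \cite{MNW15}, who build on Ma\c{s}ek \cite{Mas93} and Totaro \cite{Tot09}. For threefolds it is known in two extreme cases. If $L-(K_X+B)$ is nef and big, it is the base point free theorem, proved for $p>5$ in \cite{Kee99,MNW15,BW17,NW17}. If $L=K_X+B$, it is abundance, whose last case was recently treated in \cite{BWX26} for $p>42$ and in \cite{OAI26a}. In characteristic $0$, a numerical version for klt pairs with $K_X+B$ pseudo-effective is the generalised abundance conjecture of \cite{LP20}; see \cite{OAI26b}. That conjecture excludes the anticanonical case, on which see \cite{BP04,FZ26}.

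We answer the anticanonical question for threefolds with $p>42$. We answer the general question as well, apart from the existence of one section in Kodaira dimension zero. Write $\kappa(X)$ for the Kodaira dimension of a resolution of $X$.

\begin{theorem}\label{thm:main}
Let $X$ be a normal projective threefold over $\Fp$, $p>42$, and let $B$ be a $\Q$-divisor with coefficients in $[0,1]$ such that $K_X+B$ is $\Q$-Cartier. Let $L$ be a nef $\Q$-divisor such that $L-(K_X+B)$ is nef. If $L$ is big, assume that $(X,B)$ is lc. If $\kappa(X)\ne0$ or $\kappa(L)\geq0$, then $L$ is semiample.
\end{theorem}

\begin{corollary}\label{cor:anti}
Let $(X,B)$ be a projective lc threefold pair over $\Fp$, $p>42$, with $-(K_X+B)$ nef. Then $-(K_X+B)$ is semiample. Moreover every nef $\Q$-divisor on $X$ is semiample, except possibly when $B=0$, $X$ is canonical and $K_X\equiv0$.
\end{corollary}

When $L$ is not big, Theorem~\ref{thm:main} allows arbitrary singularities. The bound on the coefficients is sharp (Example~\ref{ex:sharp}). The theorem is deduced from the following statement, in which nefness of the difference is weakened to pseudo-effectivity.

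\begin{theorem}\label{thm:structure}
Let $X$ be a $\Q$-factorial terminal projective threefold over $\Fp$, $p>42$. Let $L$ be a nef $\Q$-divisor which is not big, such that $tL-K_X$ is pseudo-effective for some $t$. Assume that $\kappa(X)\ne0$ or $\kappa(L)\geq0$. If $L$ is not semiample, then $\nu(L)=1$, and an $L$-trivial $K_X$-MMP ends with a Mori fibre space $h\colon X'\to Z$ over a surface, on which $L$ is the pullback of a $\Q$-divisor on $Z$.
\end{theorem}

Thus, on a smooth threefold whose anticanonical class is pseudo-effective and nonzero, every nef divisor that is neither big nor semiample comes from a surface.

The remaining case of the problem reduces to finding an effective multiple of a nef divisor on a terminal threefold with $K_X\equiv0$. We do not treat it. The bound $p>42$ enters only through Proposition~\ref{prop:local}, and $p>7$ suffices elsewhere. That proposition rests on the preprint \cite{BWX26}, which in turn uses index bounds from a companion paper announced there.

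\subsection*{Outline of the proof}

An $L$-trivial MMP reduces Theorem~\ref{thm:structure} to the case in which
\[
 K_X+tL\text{ is nef},\qquad tL-K_X\text{ is pseudo-effective}\qquad(t\gg0).
\]
There it suffices to cover $X$ by $L$-trivial curves. If this is impossible, the tangent sheaf is strongly semistable for the class $L^\nu\cdot H^{2-\nu}$, where $\nu=\nu(L)$ and $H$ is ample. Hence $c_2\cdot L\geq0$. This step follows Miyaoka's method, in the form given to it in characteristic $p$ by Langer \cite{Lan15} and Z.~Xu \cite{Xu23}.

Suppose that $L$ has an effective multiple. If $\nu=2$, Riemann--Roch gives a pencil unless $c_2\cdot L=0$. In that case we apply Bogomolov's inequality to the vector fields tangent to a component $S$ of the divisor. It forces $S^2\cdot L=0$ and makes the singular curves of $S$ $L$-trivial, which is enough to lift sections from $S$. If $\nu=1$, we pass to a prime lc boundary as in \cite{Miy88,Kaw92}. We then use the local criterion of \cite{BWX26}, whose sign condition we remove.

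It remains to find an effective multiple when $K_X$ is not pseudo-effective. A rank two bundle turns a class in $H^2(X,mL)$ into such a multiple. If there is no such class, Riemann--Roch and the Fourier--Mukai transform give a fibration over an irrational curve. We then move an anticanonical curve on its generic fibre.

\subsection*{Organization}

Section~\ref{sec:prelim} collects standard material, and Section~\ref{sec:criteria} proves three criteria for the existence of sections. Section~\ref{sec:tangent} studies the tangent sheaf. Sections~\ref{sec:effective} and~\ref{sec:nonvanishing} treat the effective case and nonvanishing. The theorems are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

We work over $k=\Fp$ with $p>42$, and use the terminology of \cite{KM98}.

\noindent$\bullet$ Divisors have rational coefficients, and nef divisors are $\Q$-Cartier. A divisor and its pullback often have the same name. The letter $H$ denotes an ample divisor and $\Fr$ the Frobenius morphism. A fibration is a morphism $f$ of normal projective varieties with $f_*\OO=\OO$. Resolutions exist by \cite{CP}.

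\noindent$\bullet$ A numerically trivial line bundle on a projective $k$-scheme is torsion \cite[Lemma 2.16]{Kee99}. Hence semiampleness and the Iitaka dimension depend only on the numerical class. Both can be checked after pullback along a surjective morphism of normal projective varieties \cite[Lemma 2.10]{Kee99}.

\noindent$\bullet$ A terminal threefold has isolated singularities, which are rational and Cohen--Macaulay. If $h\colon X\to Z$ is a terminal Mori fibre space of dimension three with $\dim Z\geq1$, then $Rh_*\OO_X=\OO_Z$. See \cite{ABL22}.

\noindent$\bullet$ A regular proper curve $C$ of arithmetic genus one over the field $H^0(C,\OO_C)$ is smooth when $p>3$ \cite{PW22}.

\noindent$\bullet$ A Mori fibre space $h\colon V\to Z$ of relative dimension one is a conic bundle wherever $V$ and $Z$ are regular. There we have
\begin{equation}\label{eq:conic}
 h_*(K_V^2)=-4K_Z-\Delta_h.
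\end{equation}
The discriminant $\Delta_h$ is effective, and it vanishes only if $h$ is smooth.

\subsection{The Hodge index theorem}

\begin{lemma}\label{lem:hodge}
Let $X$ be a normal projective threefold and let $x,y\in N^1(X)_{\mathbb R}$.
\begin{enumerate}
\item Suppose that $x^2H,\,y^2H\geq0$ and $xH^2,\,yH^2>0$. Then $xyH\geq\sqrt{(x^2H)(y^2H)}$, with equality only if $x$ and $y$ are proportional. In particular, nef classes with $xyH=0$ are proportional.
\item Let $L$ be nef with $\nu(L)=2$, and let $xL^2=yL^2=0$. Then $x^2L\leq0$. If $x^2L=0$, then $xyL=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $xyH$ has signature $(1,\rho-1)$, which gives (i). By continuity, the form $xyL$ has at most one positive eigenvalue. The vector $L$ is isotropic for it and does not lie in its radical. So this form is negative semidefinite on $L^\perp$, which gives (ii).
\end{proof}

\subsection{Surfaces}

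\begin{lemma}\label{lem:surface}
\leavevmode
\begin{enumerate}
\item A nef divisor $L$ on a normal projective surface $S$ is semiample if $L^2>0$ or $K_S\cdot L\leq0$.
\item Let $S$ be a prime divisor on a $\Q$-factorial terminal projective threefold $X$, and let $L$ be nef with $(K_X+S)\cdot S\cdot L\leq0$. Then $L$ is semiample on the normalization $\widetilde S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The big case is \cite[Corollary 0.3]{Kee99}, so let $L^2=0$ and $L\not\equiv0$. Resolve $S$ and contract $L$-trivial $(-1)$-curves. If some $L$-trivial $K_S$-negative extremal ray is of fibre type, then $L$ comes from a curve and is semiample. Otherwise $K_S+tL$ is nef for $t\gg0$. As $(K_S+tL)\cdot L\leq0$, the class $K_S$ is a multiple of $L$. Thus $mL-K_S$ is nef for $m\gg0$. By \cite[Theorem 1.4]{MNW15}, a nef line bundle $N$ on a normal projective surface over $\Fp$ is semiample if $N-K_S$ is nef.

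(ii) We have $(K_X+S)|_{\widetilde S}=K_{\widetilde S}+C$, where the conductor $C$ is effective. Apply (i).
\end{proof}

\subsection{The $L$-trivial MMP}\label{sec:mmp}

Let $(X,\Delta)$ be a projective $\Q$-factorial dlt threefold pair and let $L$ be nef. The cone and contraction theorems hold, and flips exist \cite{HX15,Bir16,BW17}. An \emph{$L$-trivial $(K_X+\Delta)$-MMP} is one which uses only extremal rays $R$ with $L\cdot R=0$. The divisor $L$ descends along each contraction. So its transforms are nef and have a common pullback.

Such an MMP terminates in the following two cases:
\begin{enumerate}
\item $\Delta=0$ and $X$ is terminal, by the difficulty argument of \cite[Theorem 6.17]{KM98};
\item all contracted curves lie in $\lfloor\Delta\rfloor$, by special termination \cite[Proposition 5.5]{Bir16}.
\end{enumerate}
It ends with an $L$-trivial Mori fibre space, or with a model on which $L$ is positive on every negative extremal ray. On such a model $K_X+\Delta+tL$ is nef for $t\gg0$, because these rays are spanned by rational curves of $(K_X+\Delta)$-degree at least $-6$ \cite[Theorem 1.1]{BW17}.

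\subsection{Descent of nef divisors}

\begin{definition}
A nef divisor $L\not\equiv0$ on a normal projective threefold $X$ is \emph{fibred} if there are a birational morphism $W\to X$ and a fibration $h\colon W\to Z$, with $\dim Z\in\{1,2\}$, such that $L$ is numerically trivial on a general fibre of $h$.
\end{definition}

If $X$ is covered by an algebraic family of $L$-trivial curves, then $L$ is fibred. Indeed, over an uncountable extension of $k$ the nef reduction \cite[Theorem 2.9]{CTX15} has a base of dimension one or two. We can spread it out and specialize it to $k$.

\begin{lemma}\label{lem:descent}
If $L$ is fibred, then $h$ can be chosen so that $Z$ is smooth and $L\equiv h^*D$ for a nef divisor $D$ on $Z$.
\end{lemma}

\begin{proof}
If $\dim Z=1$, apply Lemma~\ref{lem:hodge}(i) to $L$ and a fibre. Let $\dim Z=2$. After flattening, we may assume that $Z$ is smooth and $h$ is equidimensional. Let $A$ be ample on $Z$, let $H$ be ample on $W$, and let $d$ be the degree of $H$ on the generic fibre. Put $D=d^{-1}h_*(L\cdot H)$.

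Let $\Gamma\subset Z$ be an irreducible curve. Every component $T_i$ of $h^*\Gamma$ dominates $\Gamma$. Since $L\cdot h^*A\cdot h^*\Gamma=0$, the nef divisors $L$ and $h^*A$ have product zero on $T_i$. Hence $L\equiv c_ih^*A$ on $T_i$. The fibres of $h$ are connected, so the $T_i$ are linked to one another by curves dominating $\Gamma$. Thus all the $c_i$ equal one number $c$, and
\[
 D\cdot\Gamma=d^{-1}L\cdot H\cdot h^*\Gamma=c\,A\cdot\Gamma.
\]
It follows that $L\equiv h^*D$ on $h^{-1}(\Gamma)$. Every curve of $W$ lies in such a surface.
\end{proof}

\section{Three criteria for the existence of sections}\label{sec:criteria}

\subsection{A boundary with torsion normal bundle}

For $a>0$, the next proposition is the main technical result of Bernasconi, Witaszek and Xu \cite[Corollary 6.6]{BWX26}. Anticanonical divisors lead to $a\leq0$. Their proof uses the sign in one inequality, which we replace.

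\begin{proposition}\label{prop:local}
Let $S$ be a prime $\Q$-Cartier divisor on a normal projective threefold $X$. Assume that $X$ is klt and $(X,S)$ is lc on a neighbourhood $U$ of $S$, and that
\[
 (K_X+S)|_U\sim_\Q aS|_U\qquad\text{for some }a\in\Q.
\]
If a Cartier multiple of $S$ restricts trivially to $S$, then $S$ is semiample.
\end{proposition}

\begin{proof}
Assume $a\leq0$. In this proof, all statement numbers and all unexplained notation refer to \cite{BWX26}.

\step{Step 1. Reduction to an integral relation.}
Write $\operatorname{div}(f)=q(K_X+S)-bS$ on $U$, with integers $q>0$ and $b\leq0$. Propositions 3.1 and 3.9, Corollary 5.4, and Lemmas 6.3 and 6.4 do not involve $b$. In the proof of Proposition 6.2, the integer $b$ enters through the isomorphism $\II_b\simeq\mathcal M^{-q}$. This gives $c\mid b$ by Lemma 2.6, which covers all integers, and then the congruences
\[
 q(\sigma_e-1)+b/c\equiv0\pmod{p^{e+1}}.
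\]
No inequality for $b$ is used. So either $S$ is semiample, or we may assume $p\nmid q$.

The ramification formula in Corollary 6.5 gives $K_{X'}+D'\sim b'D'$ near the reduced preimage $D'$ of $S$ on the cover $z^q=f$. Here $b'=b/\gcd(q,b)$ is an integer. By Steps 3 and 4 of the proof of Corollary 6.6, it remains to obtain the conclusion of Theorem 5.2 for an integer $\beta\leq0$.

\step{Step 2. The case $\beta\leq0$.}
We are given a formal threefold with a cyclic group action of order $R<p$, an invertible ideal $\mathcal J$ with thickenings $D_\ell=V(\mathcal J^\ell)$, and an invariant generator of $\mathcal M\mathcal J^\beta$. We must find $i$ such that $\mathcal J^{Rp^i}|_{D_{Rp^i}}$ has an invariant generator.

Choose $e\geq1$ with $p^e>-\beta$, and suppose that no $i\leq e$ works. Let $\ell_i$ be the largest $\ell$ for which $\mathcal J^{p^i}|_{D_\ell}$ is trivial. As in \S5.2,
\[
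 1\leq n:=\ell_0<R,\qquad p\ell_{i-1}\leq\ell_i<Rp^i\quad(1\leq i\leq e).
\]
The integer $\beta$ does not occur in Proposition 5.6 or Appendix C. Lemma 5.5 and the first two steps of the proof of Theorem 5.2 use it only through Proposition 4.6, Lemma 5.3(ii), and a comparison of characters. All three are valid for every $\beta\in\Z$. They show that
\[
 t=\frac{\beta+\ell_{e-1}+\ell_e}{p^e}
\]
is an integer with $t\equiv n\pmod p$ and $R\mid t$.

Since $\ell_e\geq p^e>-\beta$, we have $t>0$. Since $\beta\leq0$, we have $t<R+R/p<R+1$. Hence $t=R$, and so $R\equiv n\pmod p$. This is impossible because $0<n<R<p$.
\end{proof}

\subsection{Curves of genus one on a generic fibre}

Over a function field, a line bundle of degree zero need not be torsion. In the next lemma, torsion comes from nefness on the total space. The rest of the proof follows \cite{Mum69} and \cite[Lemma 4.1]{Tot09}.

\begin{lemma}\label{lem:generic}
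Let $f\colon W\to Z$ be a fibration of a threefold over a curve, with regular generic fibre $F$. Let $D\ne0$ be an effective nef divisor on $F$ with $D^2=K_F\cdot D=0$. Suppose that
\[
 D\sim_\Q(N_1-N_2)|_F,\qquad N_1|_F\cdot D=N_2|_F\cdot D=0
\]
for nef divisors $N_1,N_2$ on $W$. Then every nef divisor $L\not\equiv0$ on $W$ with $L|_F\cdot D=0$ is fibred.
\end{lemma}

\begin{proof}
Let $C$ be the primitive integral divisor proportional to a connected component of $D$. It has degree zero on each of its components, and so does $L$. Since $K_F\cdot D=0$ and the connected components of $D$ are numerically proportional, $K_F\cdot C=0$. It suffices to prove that $C$ is semiample on $F$.

\step{Step 1. The normal bundle is torsion.}
Let $\overline C\subset W$ be the closure of $C$, and let $\Phi$ be a closed fibre of $f$. On each component of $\overline C$, the nef divisors $N_i$ and $\Phi$ have product zero, so $N_i$ is numerically a multiple of $\Phi$. Two components which meet in $F$ share a curve dominating $Z$. Hence the multiple is the same on all components. Thus $N_1-N_2-c\Phi$ is numerically trivial on $\overline C$ for some $c\in\Q$, and is therefore torsion. Restricting to $F$, we see that $\OO_C(C)$ has finite order $r$.

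\step{Step 2. Triviality on $rC$.}
By Zariski's lemma, $C_1\cdot C_2>0$ for every decomposition $C=C_1+C_2$ into nonzero effective divisors. By Ramanujam's lemma, a numerically trivial line bundle on $C$ with a nonzero section is therefore trivial. Moreover $\chi(\OO_C(jC))=\chi(\OO_C)=0$. So $\OO_C(jC)$ has no cohomology for $0<j<r$. These sheaves filter the kernel of $\OO_{rC}(rC)\to\OO_C(rC)$. Consequently, with $E=rC$, the sheaf $\OO_E(E)=\OO_F(E)/\OO_F$ has a generating section $s$.

\step{Step 3. Lifting.}
Let $\xi\in H^1(F,\OO_F)$ be the coboundary of $s$. There is a relation $\sum_{i\leq n}a_i(\Fr^*)^i\xi=0$ with $a_i\in k(Z)$ and $a_n=1$. The section $\sum a_is^{p^i}$ of $\OO_F(p^nE)/\OO_F$ then lifts to a section of $\OO_F(p^nE)$. The lift has no zero on $E$, so $|p^nE|$ is base point free.
\end{proof}

\subsection{First cohomology of an anti-nef divisor}

The next proof combines Mumford's approach to Ramanujam's vanishing theorem through Bogomolov instability \cite{Rei78} with the theorem of Lange and Stuhler \cite{LS77}. Negative powers of nef line bundles are also the subject of \cite{Du26}, which we do not use.

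\begin{lemma}\label{lem:h1}
Let $X$ be a normal projective threefold. There is a constant $c>0$ with the following property. Let $G$ be a nef $\Q$-Cartier integral Weil divisor with $G\cdot H^2>c$. If $H^1(X,\OO_X(-G))\ne0$, then $\nu(G)=1$ and $\kappa(G)\geq0$.
\end{lemma}

\begin{proof}
Let $U$ be the smooth locus, and choose $c>0$ larger than the maximal $H$-slope of $\Omega_U$. Let $0\ne\eta\in H^1(X,\OO_X(-G))$.

\step{Step 1. The class survives on finite covers.}
As $\OO_X(-G)$ is reflexive, $\eta|_U\ne0$. The kernel of
\[
 \Fr^*\colon H^1(U,\OO(-p^iG))\longrightarrow H^1(U,\OO(-p^{i+1}G))
\]
is a subquotient of $H^0(U,\Omega_U(-p^{i+1}G))=0$. So no power of Frobenius kills $\eta|_U$.

Suppose that a finite normal cover kills $\eta$. We may assume that its field extension is normal. Over $U$, the pulled back torsor has a section. This section is unique, because $-G$ has no sections on the cover. It is therefore invariant under the automorphisms of the cover, and descends to a purely inseparable cover of $U$. This is a contradiction.

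Choose a finite normal cover on which $G$ becomes Cartier, and let $W$ be a resolution of it. On $W$ we obtain an extension
\[
 0\longrightarrow\OO_W\longrightarrow\EE\longrightarrow\OO_W(G)\longrightarrow0
\]
none of whose Frobenius pullbacks splits. From now on $H$ is an ample divisor on $W$.

\step{Step 2. The strongly semistable case.}
Suppose that $\EE$ is strongly $H$-semistable. Bogomolov's inequality \cite[Theorem 3.2]{Lan04} gives $G^2H=0$. The Frobenius pullbacks of $\mathcal End(\EE)$ are semistable, with $c_1=0$ and $\ch_2\cdot H=0$. They form a bounded family \cite[Theorems 4.4 and 6.1]{Lan04} and are defined over one finite field, so two of them are isomorphic. By \cite{LS77}, $\mathcal End(\EE)$ becomes trivial on a finite cover. Its global sections there form a matrix algebra, so $\EE$ pulls back to $M\oplus M$ for a line bundle $M$. This bundle has a nonzero section, and $2M\sim G$.

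\step{Step 3. The unstable case.}
Otherwise some $(\Fr^e)^*\EE$ has a saturated destabilizing line subsheaf $M$, with quotient $M'\otimes\II_C$, where $\dim C\leq1$. Put $N=p^eG=M+M'$ and $\xi=M-M'$. Then $\xi H^2>0$, and $c_2(\EE)=0$ gives
\[
 \xi^2H=N^2H+4C\cdot H\geq N^2H.
\]
Since $MH^2>0$, the map $M\to\OO_W(N)$ is nonzero. It is not an isomorphism, because the extension does not split. So $M'$ is effective and nonzero, and
\[
 \xi NH=N^2H-2M'NH\leq N^2H.
\]
By Lemma~\ref{lem:hodge}(i), $\xi\equiv\lambda N$ for some $\lambda>0$. Then $2M'\equiv(1-\lambda)N$, so $\lambda<1$ and $\kappa(G)\geq0$. Finally, $\lambda^2N^2H\geq N^2H$ forces $N^2H=0$.
\end{proof}

\section{Trivial curves and the tangent sheaf}\label{sec:tangent}

Sections~\ref{sec:tangent}--\ref{sec:nonvanishing} take place in the following setting.

\begin{setting}\label{set:minimal}
Let $X$ be a $\Q$-factorial terminal projective threefold, and write $K=K_X$. Let $L$ be a nef Cartier divisor with $\nu:=\nu(L)\in\{1,2\}$. Assume that, for all $t\gg0$,
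\[
 K+tL\text{ is nef},\qquad tL-K\text{ is pseudo-effective}.
\]
Fix a resolution $Y\to X$ which is an isomorphism over the smooth locus. Write $c_2=c_2(Y)$ and $\alpha=L^\nu\cdot H^{2-\nu}$, with $H$ ample on $X$.
\end{setting}

The exceptional divisors of $Y$ lie over points. They do not affect intersection numbers that contain a factor $L$.

\subsection{Numerical consequences}

\begin{lemma}\label{lem:numerical}
We have $K\cdot\alpha=KL^2=K^2L=0$. If $\nu=1$, then $K\equiv bL$ for some $b\in\Q$. If $\nu=2$, then $KGL=0$ for every divisor $G$ with $GL^2=0$.
\end{lemma}

\begin{proof}
Both $tL+K$ and $tL-K$ are nonnegative on $\alpha$, and $L\cdot\alpha=0$. So $K\cdot\alpha=0$. If $\nu=1$, apply Lemma~\ref{lem:hodge}(i) to $K+tL$ and $L$. If $\nu=2$, then $K^2L=(K+tL)^2L\geq0$, and Lemma~\ref{lem:hodge}(ii) applies.
\end{proof}

Riemann--Roch on $Y$ now gives
\begin{equation}\label{eq:RR}
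 \chi(X,mL)=\frac{c_2\cdot L}{12}\,m+\chi(\OO_X).
\end{equation}
If $\nu=2$ and $S$ is a prime divisor with $SL^2=0$, it also gives
\begin{equation}\label{eq:RRS}
 \chi(X,\II_S(mL))=\Bigl(\frac{c_2\cdot L}{12}+\frac{S^2L}{2}\Bigr)m+\chi(\II_S).
\end{equation}
In both formulas we use that the Euler characteristics on $X$ and on $Y$ differ by a constant.

\begin{proposition}\label{prop:fibred}
If $L$ is fibred, then it is semiample.
\end{proposition}

\begin{proof}
Take $W\to X$, $h\colon W\to Z$ and $D$ as in Lemma~\ref{lem:descent}, and replace $W$ by a resolution. If $Z$ is a curve or $D^2>0$, then $D$ is semiample. So let $Z$ be a surface and $\nu=1$.

Suppose that a divisor of $W$ which is exceptional over $X$ dominates $Z$. On this divisor $L$ is pulled back from a curve or a point, so it is semiample. Then $D$ is semiample too.

Otherwise $K_W$ has degree zero on the generic fibre $C$ of $h$, since $K\equiv bL$. So $C$ has genus one and is smooth. By \cite{CZ15}, the relative canonical divisor of such a fibration satisfies $\kappa(K_{W/Z})\geq0$. With $H$ pulled back from $X$, we get
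\[
 0\leq K_{W/Z}\cdot L\cdot H=K\cdot\alpha-(K_Z\cdot D)(H\cdot C).
\]
Hence $K_Z\cdot D\leq0$, and Lemma~\ref{lem:surface}(i) applies.
\end{proof}

\subsection{Semistability}

Slopes of sheaves on $Y$ are taken with respect to $\alpha$, as in \cite{Lan04}. For a sheaf of rank three, put $\Delta(\EE)=c_1(\EE)^2-6\ch_2(\EE)$.

\begin{proposition}\label{prop:semistable}
Assume that $L$ is not semiample. Then $\TT_Y$ is semistable of slope zero. Every subsheaf $\EE\subseteq\TT_Y$ of rank three and slope zero satisfies $\Delta(\EE)\cdot L\geq0$. In particular, $c_2\cdot L\geq0$.
\end{proposition}

\begin{proof}
We use the following consequence of Cartier descent. If $\GG$ is semistable and a saturated subsheaf $\mathcal A\subset\Fr^*\GG$ is destabilizing, then the canonical connection induces a nonzero map
\begin{equation}\label{eq:second}
 \TT_Y\longrightarrow\mathcal Hom(\mathcal A,\Fr^*\GG/\mathcal A).
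\end{equation}

\step{Step 1. The maximal destabilizing subsheaf is a foliation.}
Suppose that $\TT_Y$ is not semistable. Let $\GG$ be its maximal destabilizing subsheaf, of slope $\mu>0$. We claim that $\GG$ is closed under brackets and $p$-th powers.

If $\GG$ has rank one, it is closed under brackets. The $p$-th power map $\Fr^*\GG\to\TT_Y/\GG$ vanishes, because $\mu_{\max}(\TT_Y/\GG)<p\mu$.

If $\GG$ has rank two, then $\TT_Y/\GG$ has slope $-2\mu$. So the bracket $\bigwedge^2\GG\to\TT_Y/\GG$ vanishes. Suppose that the $p$-th power map is nonzero, and let $\mathcal A$ be its kernel. Then $\Fr^*\GG/\mathcal A$ has slope at most $-2\mu$, and $\mathcal A$ has slope at least $(2p+2)\mu$. The target of \eqref{eq:second} has slope at most $-(2p+4)\mu$. This is less than $\mu_{\min}(\TT_Y)=-2\mu$, a contradiction.

\step{Step 2. Bend and break.}
Let $Y'=Y/\GG$. The pullback of $K_{Y'}$ is $K_Y-(p-1)c_1(\GG)$ \cite{Eke87}. We identify $\Q$-Cartier divisor classes on $Y$ and $Y'$. Then $K_{Y'}\cdot\alpha<0$.

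Let $A$ be ample on $Y'$. Add $\varepsilon A$ to both factors of $\alpha$, and let $C_\varepsilon$ be a general complete intersection of large multiples of the resulting ample divisors. Fix $s>0$ and let $\varepsilon$ be small. By \cite[Theorem II.5.8]{Kol96}, every point of $C_\varepsilon$ lies on a rational curve $\Gamma$ with
\[
 (sL+A)\cdot\Gamma\leq6\,\frac{(sL+A)\cdot C_\varepsilon}{-K_{Y'}\cdot C_\varepsilon}.
\]
As $\varepsilon\to0$, the right side tends to $6A\cdot\alpha/(-K_{Y'}\cdot\alpha)$, which does not depend on $s$. The numbers $L\cdot\Gamma$ have bounded denominators. So, for $s$ large and then $\varepsilon$ small, the curves $\Gamma$ are $L$-trivial and of bounded degree. They pass through a dense set of points. Hence $L$ is fibred, contrary to Proposition~\ref{prop:fibred}. Thus $\TT_Y$ is semistable.

\step{Step 3. The inequality.}
Let $\GG$ be semistable of rank three. Suppose that $\Fr^*\GG$ is not, and let $\mathcal A$ be its maximal destabilizing subsheaf. One of $\mathcal A$ and $\Fr^*\GG/\mathcal A$ has rank one, so the target of \eqref{eq:second} has negative maximal slope. This is impossible, since $\mu_{\min}(\TT_Y)=0$. So $\GG$ is strongly semistable.

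The sheaf $\EE$ is semistable, being a subsheaf of $\TT_Y$ of the same slope. By \cite[Theorem 3.2]{Lan04}, a torsion-free sheaf which is strongly semistable for a numerically nonzero product $D_1D_2$ of nef divisors satisfies $\Delta\cdot D_2\geq0$. Take $D_2=L$. For $\EE=\TT_Y$ the inequality reads $6c_2\cdot L\geq0$.
\end{proof}

\section{Divisors with an effective multiple}\label{sec:effective}

\subsection{Numerical dimension two}

\begin{proposition}\label{prop:two}
Let $\nu=2$. If there is a prime divisor $S$ with $SL^2=0$ and $SLH>0$, then $L$ is semiample.
\end{proposition}

\begin{proof}
Suppose that $L$ is not semiample.

\step{Step 1. We have $h^0(X,mL)\leq1$ for all $m$.}
Otherwise resolve a pencil in $|mL|$ and take the Stein factorization. We obtain a smooth model $W\to X$ and a fibration $W\to Z$ over a curve. Let $F$ be its generic fibre and $\Phi$ a closed fibre. The divisor $mL$ is the sum of an effective divisor and the pullback of an ample divisor on $Z$. Since $L^3=0$, it follows that $\Phi L^2=0$. It also follows that $L|_F\sim_\Q D$ for an effective divisor $D$.

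We have $K_WL^2=0$ and $\Phi^2L=0$, so Lemma~\ref{lem:hodge}(ii) gives $K_W\Phi L=0$. Thus $D^2=K_F\cdot D=0$. If $D=0$, then $L$ is fibred by definition. If $D\ne0$, it is fibred by Lemma~\ref{lem:generic}, with $N_1=L$ and $N_2=0$. This contradicts Proposition~\ref{prop:fibred}.

\step{Step 2. The second cohomology is bounded.}
Let $\II$ be $\OO_X$ or $\II_S$. By Fujita's vanishing theorem, we can choose a general, smooth, very ample surface $A$ in the smooth locus of $X$ such that $H^i(X,\II(mL+A))=0$ for all $i>0$ and $m\geq0$. Then
\[
 H^2(X,\II(mL))\simeq H^1(A,\II(mL+A)|_A).
\]
The divisor $L|_A$ is nef and big, hence semiample, and it defines a birational morphism. By the Leray spectral sequence and Serre vanishing, the right side has bounded dimension.

By Step 1, $\chi(X,mL)$ is therefore bounded above. Now \eqref{eq:RR} and Proposition~\ref{prop:semistable} give $c_2\cdot L=0$.

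\step{Step 3. Vector fields tangent to $S$.}
Let $S_Y$ be the strict transform of $S$. Consider the exact sequence
\[
 0\longrightarrow\EE\longrightarrow\TT_Y\longrightarrow\OO_{S_Y}(S_Y)\longrightarrow\mathcal C\longrightarrow0
\]
defined by differentiating a local equation of $S_Y$. The support of $\mathcal C$ is the singular locus of $S_Y$. Let $\Sigma$ be the effective $1$-cycle of $\mathcal C$. Then
\[
 c_1(\EE)=-K_Y-S_Y,\qquad \ch_2(\EE)=\tfrac12K_Y^2-c_2-\tfrac12S_Y^2+\Sigma.
\]
The sheaf $\EE$ has slope zero. Proposition~\ref{prop:semistable}, Lemma~\ref{lem:numerical} and Step 2 give
\[
 0\leq\Delta(\EE)\cdot L=4S^2L-6\,\Sigma\cdot L.
\]
But $S^2L\leq0$ by Lemma~\ref{lem:hodge}(ii), and $\Sigma\cdot L\geq0$. Hence $S^2L=0$, and every curve in the singular locus of $S$ is $L$-trivial.

\step{Step 4. Lifting sections.}
By Lemma~\ref{lem:surface}(ii), $L$ is semiample on the normalization $\widetilde S$. It defines a fibration $g\colon\widetilde S\to\Gamma$ over a curve. By Step 3, the conductor is supported in finitely many fibres of $g$. So the conductor ideal contains $\OO_{\widetilde S}(-g^*E)$ for some effective divisor $E$ on $\Gamma$. Sections lying in this ideal descend to $S$, and therefore $h^0(S,mL)$ is unbounded.

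On the other hand, $\chi(X,\II_S(mL))$ is constant by \eqref{eq:RRS}. Steps 1 and 2 then show that $h^1(X,\II_S(mL))$ is bounded. Together with Step 1, this contradicts
\[
 h^0(S,mL)\leq h^0(X,mL)+h^1(X,\II_S(mL)).\qedhere
\]
\end{proof}

\subsection{Numerical dimension one}

\begin{proposition}\label{prop:one}
If $\nu=1$ and $\kappa(L)\geq0$, then $L$ is semiample.
\end{proposition}

\begin{proof}
We may assume that $L$ is effective. On any model, each component $G$ of $L$ satisfies $GLH=0$.

\step{Step 1. A dlt model.}
Choose a projective birational morphism $V\to X$ which is an isomorphism outside $\Supp L$ and a log resolution of $(X,L)$ near $\Supp L$. This is possible because $X$ has isolated singularities. Let $B$ be the reduced support of $L$ on $V$. The pair $(V,B)$ is $\Q$-factorial and dlt. Since $K\equiv bL$, the class of $K_V+B$ is a combination of components of $B$.

Run an $L$-trivial $(K_V+B)$-MMP. On each contracted ray some component of $B$ has nonzero degree, while $L$ has degree zero. So some component has negative degree, and the contracted curves lie in $B$. The MMP therefore terminates, and we may assume that $K_V+B+tL$ is nef. Its product with $LH$ is zero. By Lemma~\ref{lem:hodge}(i), $K_V+B\equiv cL$ for some $c\in\Q$.

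\step{Step 2. Isolating one component.}
Fix a component $S$ of $B$, and run an $L$-trivial $(K_V+B-S)$-MMP. On each contracted ray $S$ is positive, so another component of $B$ is negative. Hence $S$ is not contracted, the contracted curves lie in $B-S$, and the MMP terminates. All its steps are $(K_V+B)$-trivial.

On the output, which we again call $V$, the pair $(V,B)$ is lc and $V$ is $\Q$-factorial and klt. Moreover $tL-S$ is nef for $t\gg0$. Lemma~\ref{lem:hodge}(i) shows that $S$ is numerically a positive multiple of $L$. Any other component $G$ of $B$ satisfies $GSH=0$, so it is disjoint from $S$.

Thus $K_V+S\sim_\Q aS$ near $S$ for some $a\in\Q$. The restriction $S|_S$ is numerically trivial, hence torsion. By Proposition~\ref{prop:local}, $S$ is semiample, and so is $L$.
\end{proof}

\begin{corollary}\label{cor:effective}
The divisor $L$ is semiample if $\kappa(L)\geq0$. It is also semiample if $K$ is pseudo-effective and $K\not\equiv0$.
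\end{corollary}

\begin{proof}
Let $\kappa(L)\geq0$. If $\nu=1$, use Proposition~\ref{prop:one}. If $\nu=2$, some component of an effective multiple of $L$ satisfies the hypothesis of Proposition~\ref{prop:two}.

Let $K$ be pseudo-effective and $K\not\equiv0$. By nonvanishing for terminal threefolds \cite{XZ19}, $K\sim_\Q G$ with $G$ effective. If $\nu=1$, then $G\equiv bL$ with $b>0$, so $\kappa(L)\geq0$. If $\nu=2$, every component $S$ of $G$ has $SL^2=0$, and Proposition~\ref{prop:two} applies unless $KLH=0$. In that case
\[
 K^2H=G\cdot(K+tL)\cdot H\geq0.
\]
As $L^2H>0$, the Hodge index theorem would give $K\equiv0$.
\end{proof}

\section{Nonvanishing}\label{sec:nonvanishing}

\begin{proposition}\label{prop:uniruled}
If $K$ is not pseudo-effective, then $L$ is semiample.
\end{proposition}

\begin{proof}
\noindent\emph{Step 1. We may assume that $L-K$ is nef.}
Put $N=K+tL$ with $t\gg0$. Then $N-L$ and $N-K$ are nef. The divisor $N$ is not big, because $2tL-N$ is pseudo-effective. Also $K+sN$ is nef for $s\gg0$. So a Cartier multiple of $N$ satisfies Setting~\ref{set:minimal}. If $N$ is semiample, then $L$ is trivial on the fibres of the associated fibration, and Proposition~\ref{prop:fibred} applies. We may thus replace $L$ by this multiple of $N$.

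From now on, suppose that $L$ is not semiample. Then $L$ is not fibred, and $\kappa(L)=-\infty$ by Corollary~\ref{cor:effective}. Fix a $K$-MMP, not necessarily $L$-trivial, ending with a Mori fibre space
\[
 X\dashrightarrow X'\longrightarrow Z'.
\]
Every morphism from $X$ to an abelian variety factors through $Z'$, because the contracted rays are spanned by rational curves.

\step{Step 2. Only the first cohomology survives.}
Let $m$ be large and $P\in\Pic^0(X)$. We claim that
\begin{equation}\label{eq:only}
 H^i(X,mL+P)=0\qquad(i\ne1).
\end{equation}
For $i=0$ this holds because $P$ is torsion and $\kappa(L)=-\infty$. For $i=3$ it follows from duality. For $i=2$ the group is dual to $H^1(X,\OO_X(-G))$, where
\[
 G=(m-1)L+(L-K)+P
\]
is nef. If it were nonzero, Lemma~\ref{lem:h1} would give $G^2H=0$ and $\kappa(G)\geq0$. Then $GLH=0$, so $G$ would be numerically a multiple of $L$. This contradicts $\kappa(L)=-\infty$. The bound on $m$ does not depend on $P$.

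Thus $\chi(X,mL)\leq0$. By \eqref{eq:RR} and Proposition~\ref{prop:semistable}, we obtain
\[
 \chi(X,mL)=\chi(\OO_X)\leq0.
\]

\step{Step 3. A fibration over an irrational curve.}
We construct a fibration $f\colon X\to Z$ over a curve of positive genus whose fibre $\Phi$ satisfies $\Phi L^2=0$.

Suppose first that $\chi(\OO_X)=0$. Deformations of line bundles are obstructed in $H^2(\OO_X)$, and $h^3(\OO_X)=0$. So
\[
 \dim\Pic^0(X)\geq h^1(\OO_X)-h^2(\OO_X)=1.
\]
Hence the Albanese morphism $a\colon X\to A$ is not constant. Let $f\colon X\to Z$ be its Stein factorization. By \eqref{eq:only} and $\chi(X,mL)=0$, all the cohomology of $mL+P$ vanishes, for every $P$. The Fourier--Mukai transform is an equivalence \cite{Muk81}, so $Ra_*\OO_X(mL)=0$. Therefore $mL$ has Euler characteristic zero on the generic fibre of $f$, for all large $m$. This fibre thus has positive dimension, and $L$ has top self-intersection zero on it. It is not a curve, since $L$ is not fibred. So $f$ is as required.

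Suppose next that $\chi(\OO_X)<0$. The same estimate shows that $a$ is not constant, so $\dim Z'\geq1$. Hence $\chi(\OO_{Z'})=\chi(\OO_X)<0$. If $Z'$ is a curve, its genus is at least two. If $Z'$ is a surface, a resolution of it also has $\chi(\OO)<0$. For $p>7$, such a surface is birationally ruled over a curve of genus at least two, by the classification of surfaces and \cite{SB91}.

In both cases $X$ has a dominant rational map to a curve of genus at least two. It is a morphism because $X$ has rational singularities. Let $f\colon X\to Z$ be its Stein factorization. A fibration over a curve is separable, so $f^*\omega_Z$ is a subsheaf of $\Omega_Y$. Proposition~\ref{prop:semistable} gives $\Phi\cdot\alpha=0$. If $\nu=2$ this says $\Phi L^2=0$, and if $\nu=1$ that equality is automatic.

\step{Step 4. The generic fibre.}
Let $F$ be the generic fibre of $f$, which is a regular surface. Since $L$ is not fibred, $L|_F\not\equiv0$. By Lemma~\ref{lem:numerical}, $K\Phi L=0$. So the nef divisors $(K+tL)|_F$ and $L|_F$ have product zero, and $K_F\equiv b'L|_F$ for some $b'\in\Q$.

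The chosen MMP takes place over $Z$. On generic fibres it induces a birational morphism $F\to F'$ of regular surfaces and a Mori fibre space $F'\to\Gamma$. Thus $K_F$ is not pseudo-effective, and $b'<0$. In particular,
\[
 -K_F\text{ is nef},\qquad K_F\not\equiv0,\qquad K_F^2=0.
\]

We claim that $\kappa(-K_F)\geq0$. If $\chi(\OO_F)>0$, this follows from Riemann--Roch. Otherwise $\chi(\OO_\Gamma)=\chi(\OO_F)\leq0$, so $\Gamma$ is a curve. Let $\delta$ be the degree of the discriminant of $F'\to\Gamma$. By \eqref{eq:conic},
\[
 0=K_F^2\leq K_{F'}^2=8\chi(\OO_\Gamma)-\delta\leq0.
\]
Hence $F=F'$ is a smooth conic bundle over a curve of genus one, which is smooth as well. Pass to the algebraic closure of $k(Z)$ and to an \'etale double cover of $\Gamma$. This does not change $\kappa(-K_F)$, and it makes $F$ the projectivization of a rank two bundle of even degree. Such a bundle has a nonscalar endomorphism \cite{Ati57}. The induced vertical vector field is a nonzero section of $-K_F$, which proves the claim.

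\step{Step 5. The contradiction.}
Choose an effective divisor $D\sim_\Q-K_F$. Lemma~\ref{lem:generic} applies with $N_1=tL$ and $N_2=K+tL$. It shows that $L$ is fibred, contrary to our assumption.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We may assume that $L\not\equiv0$. Run an $L$-trivial $K_X$-MMP $X\dashrightarrow X'$. It terminates, and $tL-K_{X'}$ is pseudo-effective for $t\gg0$.

Suppose that $K_{X'}+tL$ is nef for $t\gg0$. Then a multiple of $L$ satisfies Setting~\ref{set:minimal} on $X'$. If $\kappa(X)\ne0$, then $K_{X'}\not\equiv0$. So Corollary~\ref{cor:effective} or Proposition~\ref{prop:uniruled} applies, and $L$ is semiample.

Otherwise there is a Mori fibre space $h\colon X'\to Z$ with $L\sim_\Q h^*D$. If $\dim Z\leq1$ or $D$ is big, then $D$ is semiample. In the remaining case $Z$ is a surface and $\nu(L)=1$.
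\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $L$ is big, then $mL-(K_X+B)$ is nef and big for $m\geq2$. For an lc threefold pair over $\Fp$, this implies that $L$ is semiample \cite[Theorem 1.1]{MNW15}. So assume that $L$ is not big, and put $M=L-(K_X+B)$.

\step{Step 1. Reduction to a conic bundle.}
Run the MMP over $X$ on a resolution. We obtain $\mu\colon X_1\to X$, with $X_1$ terminal and $\Q$-factorial, and with $K_{X_1}$ nef over $X$. Write $K_{X_1}+B_1=\mu^*(K_X+B)$. By the negativity lemma, $B_1\geq0$. Hence $L-K_{X_1}=B_1+M$ is pseudo-effective.

By Theorem~\ref{thm:structure}, we may assume that $\nu(L)=1$ and that an $L$-trivial MMP leads to a Mori fibre space $h\colon X'\to Z$ over a surface, with $L\sim_\Q h^*D$. By Lemma~\ref{lem:surface}(i), we may also assume that $K_Z\cdot D>0$. Formula \eqref{eq:conic} holds outside finitely many points of $Z$, so $K_{X'}^2L<0$.

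\step{Step 2. A negative component of the boundary.}
Let $B'$ and $M'$ be the transforms of $B_1$ and $M$. Then $K_{X'}+B'+M'=L$ and $L^2\equiv0$. Hence
\[
 (B'+M')^2L=K_{X'}^2L<0.
\]
The class $M'$ is a limit of classes of movable divisors. So $M'^2L\geq0$, and $M'SL\geq0$ for every prime divisor $S$. Also $SS'L\geq0$ for distinct prime divisors $S$ and $S'$. Therefore some component $S$ of $B'$ has $S^2L<0$.

This component dominates $Z$. Otherwise $S\cdot h^*D$ would be a combination of curves contracted by $h$, and $S$ would have degree zero on these curves.

\step{Step 3. Semiampleness.}
It suffices to show that $L$ is semiample on a normal model of $S$. If $S$ is exceptional over $X$, then on such a model $L$ is pulled back from a curve or a point, and we are done. Otherwise the coefficient $b$ of $S$ in $B'$ is at most one. Since $S^2L<0$,
\[
 (K_{X'}+S)SL\leq(K_{X'}+bS)SL\leq(K_{X'}+B'+M')SL=0.
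\]
Lemma~\ref{lem:surface}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:anti}]
If $\kappa(X)=-\infty$, Theorem~\ref{thm:main} applies to every nef divisor. Otherwise take $(X_1,B_1)$ as above. Then $K_{X_1}$, $B_1$ and $-(K_{X_1}+B_1)$ are pseudo-effective with sum zero. So $B_1=0$ and $K_{X_1}\equiv0$. This means that $B=0$, $X$ is canonical and $K_X\equiv0$. In this case $-K_X$ is torsion.
\end{proof}

The following example is modelled on those of \cite{MNW15}. It shows that the bound on the coefficients in Theorem~\ref{thm:main} is sharp, and that the exception in Theorem~\ref{thm:structure} occurs.

\begin{example}\label{ex:sharp}
By \cite{Tot09}, there is a smooth projective surface $Z$ over $\Fp$ with a nef divisor $D$ that is not semiample. Fix a rational number $0<\varepsilon<1$, and choose an ample divisor $A$ on $Z$ with $\varepsilon A-K_Z$ ample. Let $h\colon X=\PP(\OO_Z\oplus\OO_Z(A))\to Z$, and let $S$ be the section with normal bundle $-A$. Then
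\[
 -\bigl(K_X+(1+\varepsilon)S\bigr)=(1-\varepsilon)(S+h^*A)+h^*(\varepsilon A-K_Z)
\]
is ample. The divisor $h^*D$ is nef, but it is neither big nor semiample.
\end{example}

\end{document}
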